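\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\VRep}{\operatorname{VRep}}
\newcommand{\CWP}{\mathcal{C}^W\!(P)}
\newcommand{\IWP}{I^W\!(P)}
\newcommand{\scrIWP}{\mathscr{I}^W\!(P)}
\newcommand{\Ih}{\mathscr{I}^W_{1/2}(P)}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setstretch{1.2}
\noindent{\Large\bf Equivariant Kazhdan--Lusztig--Stanley functions via triangular factorization}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
We give a short proof of Proudfoot's theorem that a kernel in an equivariant incidence algebra has unique right and left
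Kazhdan--Lusztig--Stanley functions. The argument is the one that turns the $LDU$ decomposition of a symmetric matrix into $LDL^T$.
It removes the consistency check on which the usual proof depends, with or without a group action.
\end{quote} }

\section{Introduction}
Kazhdan--Lusztig--Stanley (KLS) theory rests on one theorem: for a kernel $\kappa$ on a poset, the equation
$\bar f=\kappa f$ has a unique normalized solution whose degree on each nontrivial interval is less than half the rank.
The prototype is due to Kazhdan and Lusztig \cite{KL}, and general versions were given by Lusztig \cite[7.10]{Lusztig},
Stanley \cite[Corollary 6.7]{Stanley}, Dyer \cite[Proposition 1.2]{Dyer}, and Brenti \cite[Theorem 6.2]{Brenti}.
Proudfoot extended the theorem to posets with an action of a finite group, where the coefficients are virtual
representations \cite[Theorem 3.1]{Pro21}. Stapledon has since related the equivariant theory to the ordinary theory
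of the fixed subposets \cite[Section 4]{Stapledon}.

The standard short proof is that of \cite[Theorem 2.2]{Pro18}; recent papers such as \cite{FMV,CFH} refer to it, and \cite{Pro21} adapts it.
It solves $\bar f=\kappa f$ one interval at a time. This recursion is overdetermined, since an interval of rank $n$
imposes $n+1$ equations on $\lceil n/2\rceil$ new coefficients. Most of the proof is a calculation, carried out
inside the induction, which shows that these equations are consistent.

Our aim is to prove the equivariant theorem without that calculation. Any element with trivial diagonal, kernel or not,
is uniquely a product of three factors, living respectively above, at, and below half the rank. Here there are as many unknowns as equations,
and there is no consistency to check. The map $a\mapsto\bar a^{-1}$ exchanges the outer factors and inverts the middle one.
A kernel is a fixed point of this map, so its factorization must be $\bar f f^{-1}$. This gives existence and uniqueness together.
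We take only definitions from \cite{Pro21}; in particular, we do not need the formula for the product in terms of induction and restriction.

The two tools are old, and our contribution is their application to this theorem.
Lemma \ref{factor} is an elementary case of Birkhoff factorization. Algebraic versions are due to Atkinson \cite{Atkinson} and to Connes and Kreimer \cite{CK},
and the version with three factors is used by Kontsevich and Soibelman \cite{KS} (see \cite[Section 3]{Bridgeland}).
Comparing a unique factorization with its image under an anti-involution is the textbook derivation of the $LDL^T$ decomposition.
The closest precedent that we know in KLS theory is the last remark of \cite[Section 2.3]{Pro18}. There, with the theorem already proved,
the same recursion without a middle factor is used to recover the KLS-functions from the $Z$-function.

\section{The equivariant incidence algebra}\label{sec:algebra}
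We recall the setting of \cite{Pro21}. Let $k$ be any field, and let a finite group $W$ act on a locally finite poset $P$.
Let $r$ be a $W$-invariant {\bf weak rank function}: an integer $r_{xy}$ for each $x\leq y$, positive when $x<y$, with
$r_{xy}+r_{yz}=r_{xz}$ whenever $x\leq y\leq z$. Thus $r_{xy}=0$ exactly when $x=y$.

An object $V$ of the category $\CWP$ is a family of finite dimensional $k$-vector spaces $V_{xy}$ for $x\leq y$, together with a linear action of $W$
on their product in which $\sigma$ carries $V_{xy}$ to $V_{\sigma(x)\sigma(y)}$.
The {\bf equivariant incidence algebra} $\IWP$ is the Grothendieck ring of this category under the tensor product
$$(U\otimes V)_{xz}=\bigoplus_{x\leq y\leq z}U_{xy}\otimes V_{yz}.$$
An element $a\in\IWP$ amounts to a conjugation-compatible family of virtual representations $a_{xy}\in\VRep(W_{xy})$, where $W_{xy}$
is the stabilizer of the pair $(x,y)$. The unit $\delta$ is the trivial representation when $x=y$ and zero otherwise.

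We will use two features of this ring. First, it is torsion-free, because each $\VRep(W_{xy})$ is a free abelian group.
Second, it is graded by rank. Let $V_n$ be obtained from $V$ by replacing $V_{xy}$ with zero whenever $r_{xy}\neq n$;
this is again an object because $r$ is invariant. Sorting the summands above by the value of $r_{xy}$ gives
$(U\otimes V)_n=\bigoplus_{i+j=n}U_i\otimes V_j$. Hence $\IWP=\prod_{n\geq 0}I_n$, where $I_n$ consists of the elements supported on intervals of rank $n$,
and elements multiply like power series:
\begin{equation}\label{product}
(ab)_n=\sum_{i+j=n}a_ib_j.
\end{equation}

\section{Equivariant Kazhdan--Lusztig--Stanley functions}
Adjoin a central variable $t$, and allow degree at most $n$ on intervals of rank $n$. This gives the ring\footnote{As in \cite[Section 2.1]{Pro18},
degrees are bounded interval by interval, not uniformly. When $r$ is unbounded, the notation $\IWP\otimes\Z[t]$ of \cite{Pro21} has to be read in this way
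for the involution to be defined.}
$$\scrIWP=\prod_{n\geq 0}\big(I_n\oplus I_nt\oplus\cdots\oplus I_nt^n\big),$$
with product \eqref{product}. The involution $\bar a_{xy}(t)=t^{r_{xy}}a_{xy}(t^{-1})$ sends a term $ut^i$ with $u\in I_n$ to $ut^{n-i}$.
Ranks and exponents add under multiplication, so $\overline{ab}=\bar a\bar b$.

Call the term $ut^i$ {\bf high}, {\bf middle}, or {\bf low} according as $i>n/2$, $i=n/2$, or $i<n/2$.
Let $G=\{a\in\scrIWP\mid a_0=\delta\}$, and let $G_+$, $G_0$, and $G_-$ consist of those $a\in G$ for which all terms of $a-\delta$
are high, middle, and low, respectively. These four sets are groups. Indeed, a product of terms of one type has that type, and
$a^{-1}=\sum_{m\geq 0}(\delta-a)^m$, where only the summands with $m\leq n$ contribute in rank $n$.
The involution exchanges $G_+$ with $G_-$ and fixes $G_0$ pointwise.

The group $G_-$ is the set called $\Ih$ in \cite{Pro21}: its elements satisfy $f_{xx}(t)=\delta_{xx}$ for all $x$ and $\deg f_{xy}(t)<r_{xy}/2$ for all $x<y$.
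A {\bf \boldmath{$P$}-kernel} is an element $\kappa\in G$ with $\bar\kappa=\kappa^{-1}$.

\begin{lemma}\label{factor}
Every $a\in G$ factors uniquely as $a=bcd$ with $b\in G_+$, $c\in G_0$, and $d\in G_-$.
\end{lemma}

\begin{proof}
In rank $n>0$, the equation $a=bcd$ reads
\begin{equation}\label{recursion}
b_n+c_n+d_n\;=\;a_n-\sum_{\substack{i+j+\ell=n\\ i,j,\ell<n}}b_ic_jd_\ell.
\end{equation}
It holds if and only if $b_n$, $c_n$, and $d_n$ are the high, middle, and low parts of the right-hand side,
which involves $b$, $c$, and $d$ only in ranks less than $n$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{Pro21}}]\label{main}
Let $\kappa$ be a $P$-kernel. Then exactly one $f\in\Ih$ satisfies $\bar f=\kappa f$, and exactly one $g\in\Ih$ satisfies $\bar g=g\kappa$.
\end{theorem}

\begin{proof}
Write $\kappa=bcd$ as in Lemma \ref{factor}. Then
$$\kappa=\bar\kappa^{-1}=\bar d^{-1}\,c^{-1}\,\bar b^{-1}$$
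is a second such factorization, so $b=\bar d^{-1}$ and $c^2=\delta$.
It follows that $c=\delta$, for if $n>0$ were minimal with $c_n\neq 0$, we would have $(c^2)_n=2c_n\neq 0$.
Thus $\kappa=\bar f f^{-1}$ with $f=d^{-1}\in G_-$.
Any solution $f$ gives a factorization $\kappa=\bar f\,\delta\,f^{-1}$ as in the lemma, so $f$ is unique.

Inverting both sides of $\bar g=g\kappa$ gives $\overline{g^{-1}}=\bar\kappa\,g^{-1}$, so the second assertion is the first one
for the $P$-kernel $\bar\kappa$.
\end{proof}

The elements $f$ and $g$ are the {\bf right} and {\bf left equivariant KLS-functions} of $\kappa$.
The passage between them in the last sentence of the proof was observed for trivial $W$ by Gao and Xie \cite[Section 2.1]{GX}.

\begin{remark}
Torsion-freeness was used only to get from $c^2=\delta$ to $c=\delta$, and the proof shows what happens without it.
Replace each $I_n$ by $I_n\otimes R$ for a commutative ring $R$. A kernel still factors as $\kappa=\bar f c f^{-1}$ with $f\in G_-$ and $c\in G_0$,
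and it has a right KLS-function exactly when $c=\delta$. Setting $t=1$ gives $\kappa(1)=f(1)c(1)f(1)^{-1}$.
Since each $c_n$ involves at most one power of $t$, we have $c=\delta$ if and only if $\kappa(1)=\delta$.
This can fail: take $R=\Z/2\Z$, $W$ trivial, $P=\{x<y\}$, $r_{xy}=2$, and $\kappa_{xy}(t)=t$.
\end{remark}

\section{Matroids}
We close by illustrating the factorization in the case that motivated \cite{Pro21}.
Let $P$ be the lattice of flats of a loopless matroid $M$ on which $W$ acts, with its usual rank function.
Let $\zeta\in G_-$ be the trivial representation in degree zero on every interval, and put $\mu=\zeta^{-1}$.
Then $\chi=\mu\bar\zeta$ is a $P$-kernel. If $f$ is its right KLS-function, then $f_{\hat 0\hat 1}(t)$ is the
equivariant Kazhdan--Lusztig polynomial $P^W_M(t)$ of \cite{GPY}, and $(-1)^{\rk M}(f^{-1})_{\hat 0\hat 1}(t)$ is the
equivariant inverse Kazhdan--Lusztig polynomial \cite[Section 4]{Pro21}.
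The kernel $\chi$ is defined as a low factor times a high factor, and Lemma \ref{factor} rewrites it in the opposite order:
$$\zeta^{-1}\bar\zeta=\bar f f^{-1}.$$
The recursion \eqref{recursion} therefore computes both polynomials at once.

\begin{example}
Take $a=\chi$ in \eqref{recursion}. Since $c=\delta$ and $\mu_1=-\zeta_1$, the first three steps are
\begin{align*}
b_1+d_1&=\zeta_1t+\mu_1,\\
b_2+d_2&=\zeta_2t^2+\mu_2,\\
b_3+d_3&=\zeta_3t^3+(\zeta_2\zeta_1-\zeta_1\zeta_2)t^2+(\mu_2\zeta_1-\zeta_1\mu_2)t+\mu_3.
\end{align*}
Hence $f_3=\bar b_3=\zeta_3+(\zeta_2\zeta_1-\zeta_1\zeta_2)t$. If $M$ has rank 3 and $V_i$ is the permutation representation on its flats of rank $i$,
we recover the known formula $P^W_M(t)=1+([V_2]-[V_1])t$.
\end{example}

\end{document}
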